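\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

\title{Phase retrieval for identical particles\\ from polynomially many interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the recovery of a state of $N$ bosons or fermions in $M$ modes from particle counts behind
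interferometers. To determine all mixed states, one needs more interferometer settings than the
Hilbert space has dimensions, and this number is exponential when $M$ and $N$ are comparable. We show
that pure states need far fewer. Let $\kappa = \min\{N,M-1\}$ for bosons and $\kappa = \min\{N,M-N\}$
for fermions. No $\kappa$ settings determine all pure states, whereas almost every choice of
$C\kappa^4\log^2(\kappa+1)$ settings determines \emph{every} pure state up to global phase. In
particular, a bounded number of settings suffices as soon as either the number of particles or the
number of modes is bounded. For fermions, and for bosons with $M>N$, the settings can be chosen to
distinguish every pure state from all mixed states as well.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The question of how many probability distributions determine a pure quantum state goes back to Pauli
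\cite{Pauli}. If arbitrary orthonormal bases may be measured, four of them suffice in every finite
dimension \cite{CHST,Jaming,MV}, and two suffice on $L^2(\bbR)$ \cite{LOPT}. Experiments with identical
particles have access to very few of these bases. In linear optics, one mixes $M$ modes in an
interferometer and counts the photons in each output mode. For fermions, one rotates the orbitals and
measures the occupation numbers. In both cases, a setting of the apparatus is a unitary $M \times M$
matrix. It has only $M^2$ parameters, although the dimension $d$ of the $N$-particle Hilbert space may
be exponentially large. In this note, we ask how many such settings determine all pure states.

\medskip\noindent
For mixed states, counting parameters shows that at least $d+1$ settings are needed. Banchi,
Kolthammer and Kim \cite{BKK} proved that photon counting on $M$ modes does determine all $N$-photon
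states, and that this takes at least
\begin{equation}\label{eq:mixed}
    \binom{N+M}{N} - \binom{N+M-2}{M}
\end{equation}
settings. For pure states, a single particle is covered by the theorems on four bases. Two bosonic
modes form a spin, for which three settings determine almost all pure states \cite{AW99}. Beyond such
cases, we know of no bound that holds for all pure states and improves on those for mixed states. We
prove that the least number $R(M,N)$ of settings that determine all pure states satisfies
\begin{equation}\label{eq:main}
    \kappa + 1 \leq R(M,N) \leq C \kappa^4 \log^2(\kappa+1), \qquad
    \kappa := \begin{cases} \min\{N,M-1\} & \text{for bosons,} \\
    \min\{N,M-N\} & \text{for fermions.} \end{cases}
\end{equation}
Here and below, $C$ and all implied constants are absolute. Thus, $R(M,N)$ is polynomially equivalent
to $\kappa$. We do not determine the optimal exponent.

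\medskip\noindent
The proof measures products of neighbouring amplitudes and passes the phase from neighbour to
neighbour, which is possible as long as no amplitude vanishes. For bandlimited functions, Alaifari and
Wellershoff \cite[Theorem~3.1]{AW21} do this along a grid which is shifted away from the zeros of the
signal. In finite dimensions, Alexeev, Bandeira, Fickus and Mixon \cite{ABFM} use an expander graph,
which keeps a large component after the zeros have been deleted. We use both devices. The main
difficulty is that a short list of interferometers, fixed in advance, has to avoid most of the zeros of
every state.

\medskip\noindent
We now fix notation. Let $M \geq 2$ and $N \geq 1$, with $N < M$ for fermions. The state space is
$V = \Sym^N \bbC^M$ for bosons and $V = \Lambda^N \bbC^M$ for fermions. It has the orthonormal basis
$(e_\mu)_{\mu \in \Omega}$, where $\Omega$ is the set of \emph{configurations}, that is, of vectors
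$\mu$ in $\{0,1,2,\dots\}^M$, respectively $\{0,1\}^M$, whose entries sum to $N$. We put
$d = \abs{\Omega}$ and regard vectors in $V$ as functions on $\Omega$. The natural representation $\pi$
of $\GL_M = \GL_M(\bbC)$ on $V$ is unitary and irreducible on $\Un(M)$, and we denote its derivative by
$\dot\pi$. Let $\delta_i$ be the standard unit vectors and $E_{ij}$ the matrix units. For $i \neq j$,
the vector $\dot\pi(E_{ij}) e_\mu$ is a non-zero multiple of $e_{\mu+\delta_i-\delta_j}$ if
$\mu+\delta_i-\delta_j \in \Omega$, and it is zero otherwise.

For $g \in \GL_M$, $x \in V$ and an operator $H$ on $V$, we write
\[
    x^g := \pi(g)x, \qquad H^g := \pi(g) H \pi(g)^{-1}.
\]
If the state is the density matrix $\rho$, the setting $U \in \Un(M)$ produces the outcome $\mu$ with
probability $(\rho^U)_{\mu\mu}$. For $\rho = xx^*$, this is $\lvert x^U(\mu)\rvert^2$. We say that $g$
\emph{misses} $H$ if the diagonal of $H^g$ vanishes. Two states are thus indistinguishable precisely
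when all settings miss their difference.

Exchanging particles and holes gives a unitary map $\Lambda^N\bbC^M \to \Lambda^{M-N}\bbC^M$ which sends
basis vectors to basis vectors, up to sign, and turns $\pi(U)$ into $\det(U)\,\pi(\overline U)$. We
therefore assume that $N \leq M/2$ for fermions. This leaves two cases:
\begin{itemize}
    \item \emph{few particles:} fermions, or bosons with $M > N$, where $\kappa = N$;
    \item \emph{few modes:} bosons with $M \leq N$, where $\kappa = M-1$.
\end{itemize}

\noindent
We will use two facts from algebraic geometry. First, a proper Zariski closed subset of $\GL_M^R$ meets
$\Un(M)^R$ in a set of Haar measure zero, since a non-zero regular function restricts to a non-zero real
analytic function. Secondly, a Zariski closed condition stays closed when a variable that ranges over a
projective variety is eliminated. The operators of rank at most two form a projective variety, so we
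obtain the following standard principle (compare \cite{CEHV}).

\begin{lemma}\label{lem:generic}
Suppose that there are $g_1,\dots,g_R \in \GL_M$ which do not all miss the same non-zero operator of rank
at most two. Then, almost every tuple in $\Un(M)^R$ has this property.
\end{lemma}

\noindent
We also need two Poincar\'e inequalities. Norms and variances of functions $f : \Omega \to \bbR$ refer
to the uniform probability measure. Given a graph $\Gamma$ on $\{1,\dots,M\}$, call $\mu,\nu \in \Omega$
\emph{$\Gamma$-adjacent} if $\nu = \mu - \delta_i + \delta_j$ for an edge $\{i,j\}$ of $\Gamma$, and give
this pair the symmetric weight $w(\mu,\nu) = \mu_i\nu_j$. These weights are the jump rates of the
symmetric exclusion process (fermions) and of the symmetric inclusion process with unit site weights
(bosons). Both processes have the spectral gap of a single random walk.

\begin{theorem}[\cite{CLR} for fermions, \cite{KS} for bosons]\label{thm:gap}
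Let $\Gamma$ be connected and let $\lambda$ be the least positive eigenvalue of its Laplacian. Then,
\[
    \lambda \Var f \leq \frac1d \sum_{\{\mu,\nu\}} w(\mu,\nu) \bigl(f(\mu)-f(\nu)\bigr)^2,
\]
where the sum runs over all unordered $\Gamma$-adjacent pairs.
\end{theorem}

\noindent
An \emph{$(i,j)$-line} is a maximal set of configurations that agree outside the modes $i$ and $j$. Let
$Q_{ij}$ be the operator that averages a function over each $(i,j)$-line.

\begin{lemma}\label{lem:lines}
For bosons, $\Var f \leq \frac{3}{M+1} \sum_{i<j} \norm{f - Q_{ij}f}^2$.
\end{lemma}

\noindent
This is the discrete form of an inequality of Giroux and Ferland \cite{GF}. Appendix \ref{app:lines}
contains a proof by the method of Carlen, Carvalho and Loss \cite{CCL}.

\paragraph{Outline} Section \ref{sec:zeros} deals with zeros. We derive the lower bound in
\eqref{eq:main}, prove an uncertainty principle for generic interferometers (Subsection
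\ref{ssec:uncertainty}) and deduce that it suffices to know the matrix entries along a well-connected
graph (Subsection \ref{ssec:propagation}). We then show how to measure such entries, for few particles
in Section \ref{sec:particles} and for few modes in Section \ref{sec:modes}. The upper bound in
\eqref{eq:main} follows from Theorems \ref{thm:particles} and \ref{thm:modes}. Section
\ref{sec:examples} compares our bounds with those for mixed states.

\section{Zeros of the amplitudes}
\label{sec:zeros}

Zeros are a genuine obstruction, as the following example shows. It proves the lower bound in
\eqref{eq:main}.

\begin{example}\label{ex:lower}
Let $U_1,\dots,U_\kappa \in \Un(M)$ and put $u_a = U_a^{-1}\delta_1$. For bosons, choose a non-zero $v$
orthogonal to all $u_a$, which is possible as $\kappa < M$, and form the symmetric products
\[
    x = u_1 \cdots u_\kappa\, v^{N-\kappa}, \qquad y = v^N.
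\]
For fermions, let $x$ be the exterior product of a basis of an $N$-dimensional space containing all
$u_a$, and let $y$ be that of an $N$-dimensional space orthogonal to all $u_a$. In both cases, $x^{U_a}$
is supported on $\{\mu_1 \geq 1\}$ and $y^{U_a}$ on $\{\mu_1 = 0\}$. Hence, $x+y$ and $x-y$ are linearly
independent, but $\lvert(x+y)^{U_a}\rvert = \lvert(x-y)^{U_a}\rvert$ for all $a$.
\end{example}

\subsection{An uncertainty principle for generic interferometers}
\label{ssec:uncertainty}

We now show that no vector has many zeros for many generic settings at once. Put
\[
    B := (\kappa+1) \lceil \kappa \log(\kappa+1) \rceil.
\]

\begin{lemma}\label{lem:uncertainty}
Let $m \geq 2$ be an integer and let $L_1,\dots,L_{mB} \subset V$ be subspaces of dimension at most
$(1-1/m)d$. Then, for almost every $(U_a) \in \Un(M)^{mB}$,
\[
    \bigcap_{a=1}^{mB} \pi(U_a)^{-1} L_a = \{0\}.
\]
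\end{lemma}

\begin{proof}
The tuples in $\GL_M^{mB}$ for which the intersection is non-trivial form a Zariski closed set. It is
therefore enough to find one tuple outside this set.

We begin with a standard averaging argument. Let $K,L \subset V$ be subspaces with orthogonal
projections $P_K,P_L$. For $U \in \Un(M)$, we have
\[
    \dim(K \cap \pi(U)L) \leq \tr\bigl(P_K \pi(U) P_L \pi(U)^*\bigr),
\]
and by Schur's lemma, the mean of the right-hand side is $\dim K \dim L / d$. So some $U$ satisfies
$\dim(K \cap \pi(U)L) \leq \dim K \dim L/d$. Split the $L_a$ into $\kappa+1$ groups of size
$m\lceil \kappa\log(\kappa+1)\rceil$ and apply this repeatedly within each group. The members of the
$r$-th group then have translates whose intersection $K_r$ satisfies
\begin{equation}\label{eq:small}
    \dim K_r < (\kappa+1)^{-\kappa} d, \qquad r = 0,\dots,\kappa.
\end{equation}

It remains to find translates of $K_0,\dots,K_\kappa$ with trivial intersection. This is an open
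condition on a product of Grassmannians, so we may replace each $K_r$ by any subspace in the closure of
its $\GL_M$-orbit. As in the theory of generic initial ideals, Borel's fixed point theorem
\cite[Theorem~10.4]{Borel} provides such a subspace which is invariant under all upper triangular
matrices. The vectors $e_\mu$ have distinct weights, so this subspace is spanned by
$\{e_\mu : \mu \in \Omega_r\}$ for some $\Omega_r \subset \Omega$ with $\abs{\Omega_r} = \dim K_r$. It is
also invariant under $\dot\pi(E_{ij})$ for $i<j$. Hence, $\Omega_r$ is closed under all admissible moves
of a particle to a mode of smaller index. We may still permute the modes, separately for each $r$, and
it suffices to arrange that $\bigcap_r \Omega_r = \emptyset$.

\emph{Few particles.} Let $t = \lfloor M/(N+1) \rfloor$. We claim that every $\mu \in \Omega_r$ has a
particle in one of the first $t$ modes. Otherwise, by moving the particles of $\mu$ in increasing order
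of their modes, we reach every bosonic configuration on the first $t+1$ modes, respectively every
fermionic configuration on the first $t+N$ modes. In both cases,
\[
    \abs{\Omega_r} \geq \binom{t+N}{N} = \prod_{l=1}^N \frac{t+l}{l}
    \geq (N+1)^{-N} \prod_{l=1}^N \frac{M-1+l}{l} \geq (N+1)^{-N} d,
\]
which contradicts \eqref{eq:small}. Now choose $N+1$ disjoint blocks of $t$ modes and permute such that
every $\mu \in \Omega_r$ has a particle in the $r$-th block. No configuration of $N$ particles meets all
blocks.

\emph{Few modes.} We claim that $\mu_M < N/M$ for every $\mu \in \Omega_r$. Otherwise, we may take
$t = \lceil N/M \rceil$ particles out of the last mode and distribute them arbitrarily, so that
\[
    \abs{\Omega_r} \geq \binom{t+M-1}{M-1} = \prod_{l=1}^{M-1} \frac{t+l}{l}
    \geq M^{-(M-1)} \prod_{l=1}^{M-1} \frac{N+l}{l} = M^{-(M-1)} d.
\]
This again contradicts \eqref{eq:small}. Permute such that $\mu_{r+1} < N/M$ on $\Omega_r$, for
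$r = 0,\dots,M-1$. No configuration satisfies all of these inequalities.
\end{proof}

\subsection{Propagating the phase along a graph}
\label{ssec:propagation}

Let $m \geq 4$ be an integer. We call a graph on $\Omega$ \emph{$m$-robust} if deleting any set of at
most $2d/m$ vertices leaves a connected component with at least $3d/4$ vertices. Let $\mathcal C$ be the
closed cone of all operators on $V$ which either have rank at most two or are Hermitian with at most one
positive eigenvalue (counted with multiplicity). It contains $xx^* - \rho$ for every vector $x$ and
every positive semi-definite $\rho$.

\begin{theorem}\label{thm:propagation}
Fix an $m$-robust graph on $\Omega$ and let $k = (2m+8)B$. For almost every
$(U_1,\dots,U_k) \in \Un(M)^k$, the following are equivalent for $H \in \mathcal C$:
\begin{enumerate}
    \item $H = 0$.
    \item $(H^{U_a})_{\mu\nu} = 0$ for all $a$ and all $\mu,\nu$ which are equal or adjacent.
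\end{enumerate}
\end{theorem}

\begin{proof}
For $S \subset \Omega$, let $\bbC^S \subset V$ be the space of vectors supported on $S$. Almost every
tuple has the following two properties.
\begin{enumerate}
    \item[(a)] If $x \neq 0$, there are fewer than $mB$ indices $a$ for which $x^{U_a}$ has at least
    $d/m$ zeros.
    \item[(b)] Let $K_a = \pi(U_a)^{-1}\bbC^{S_a}$ with $\abs{S_a} \leq d/4$. For any $2B$ disjoint
    pairs of indices $\{a,b\}$, the $2B$ spaces $K_a + K_b$ have trivial intersection.
\end{enumerate}
Indeed, there are only finitely many choices of indices and of subsets of $\Omega$. For each of them,
(a) is Lemma \ref{lem:uncertainty}. For (b), write
\[
    K_a + K_b = \pi(U_a)^{-1} \bigl( \bbC^{S_a} + \pi(U_aU_b^{-1}) \bbC^{S_b} \bigr).
\]
Under Haar measure, $U_a$ and $U_aU_b^{-1}$ are independent and Haar distributed. We may thus condition
on the latter matrices and apply Lemma \ref{lem:uncertainty} with $m=2$.

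Fix a tuple satisfying (a) and (b), and suppose that $H \in \mathcal C \setminus \{0\}$ satisfies
item~2. We claim that there are linearly independent $x_1,x_2 \in V$ and $8B$ indices $a$, each with a
set $Z_a$ of at most $2d/m$ vertices, such that
\begin{equation}\label{eq:ratio}
    x_2^{U_a}/x_1^{U_a} \text{ is defined and constant on each component of } \Omega \setminus Z_a.
\end{equation}

Suppose first that $H$ has rank at most two. Write $H = x_1y_1^* + x_2y_2^*$ with $x_1,y_1 \neq 0$,
where $x_2 = 0$ if the rank is one. By (a), there are $8B$ indices $a$ for which $x_1^{U_a}$ and
$y_1^{U_a}$ both have fewer than $d/m$ zeros. Let $Z_a$ be the union of their zero sets, and drop the
superscript $U_a$. If $\mu,\nu \notin Z_a$ are equal or adjacent, then
\[
    x_2(\mu)\overline{y_2(\nu)} = -x_1(\mu)\overline{y_1(\nu)} \neq 0.
\]
Hence, the rank is two and $x_1,x_2$ are independent. Moreover, $x_2(\mu)/x_1(\mu)$ equals
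$-\overline{y_1(\nu)/y_2(\nu)}$, and so does $x_2(\nu)/x_1(\nu)$. This gives \eqref{eq:ratio}.

Suppose next that $H$ is Hermitian with at most one positive eigenvalue. Its trace is zero by item~2, so
$H = x_1x_1^* - \sum_{j=2}^{p} x_jx_j^*$ with $p \geq 2$ and non-zero, mutually orthogonal vectors $x_j$.
By (a), there are $8B$ indices $a$ for which the zero set $Z_a$ of $x_1^{U_a}$ has fewer than $d/m$
points. Drop the superscript again and put $v(\mu) = (x_j(\mu)/x_1(\mu))_{j=2}^p$ for $\mu \notin Z_a$.
Item~2 states that $\langle v(\mu),v(\nu) \rangle = 1$ if $\mu,\nu$ are equal or adjacent. Two unit
vectors with inner product one coincide, and \eqref{eq:ratio} follows.

By \eqref{eq:ratio} and robustness, each of the $8B$ indices has a number $c_a$ and a set $S_a$ of at
most $d/4$ vertices such that
\[
    x_2 - c_a x_1 \in K_a = \pi(U_a)^{-1} \bbC^{S_a}.
\]
If $4B$ of the numbers $c_a$ have a common value $c$, pair the corresponding indices arbitrarily. The
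non-zero vector $x_2 - cx_1$ then contradicts (b). Otherwise, we can greedily form $2B$ disjoint pairs
with $c_a \neq c_b$, because more than $4B$ indices are left before each step. For these pairs,
$x_1 \in K_a + K_b$, which again contradicts (b).
\end{proof}

\noindent
The next observation allows us to deduce robustness from a Poincar\'e inequality.

\begin{lemma}\label{lem:split}
Suppose that deleting a set $Z$ with $\abs{Z} \leq d/2$ from a graph on $\Omega$ leaves no component with
at least $3d/4$ vertices. Then, some union $A$ of components of $\Omega \setminus Z$ satisfies
$\Var \mathbf 1_A > 1/10$.
\end{lemma}

\begin{proof}
If some component has at least $d/8$ vertices, let $A$ be this component. Otherwise, add components to
$A$ until it has at least $d/8$ vertices. In both cases, $1/8 \leq \abs{A}/d \leq 3/4$, and the variance
is at least $7/64$.
\end{proof}

\section{Few particles}
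\label{sec:particles}

In this section, the particles are fermions, or bosons with $M > N$. There are absolute constants
$\Delta,\lambda > 0$ such that, for every $M \geq 2$, some connected graph $\Gamma$ on $\{1,\dots,M\}$
has maximal degree at most $\Delta$ and least positive Laplacian eigenvalue at least $\lambda$
\cite{HLW}. We fix such an expander and equip $\Omega$ with $\Gamma$-adjacency.

\subsection{Moving one particle along an expander}

\begin{lemma}\label{lem:robust_particles}
The graph of $\Gamma$-adjacency is $m$-robust for some $m = O(N\log(N+1))$. For fermions, one can take
$m = O(N)$.
\end{lemma}

\begin{proof}
For an integer $s \geq 2$, put
\[
    m = \lceil 30\Delta N(s+1)/\lambda \rceil, \qquad W = \{\mu \in \Omega : \max\nolimits_j \mu_j \geq s\}.
\]
Note that $m \geq 6$, because $\lambda \leq 2\Delta$. We choose $s$ such that $\abs{W} \leq d/m$. For
fermions, $s = 2$ gives $W = \emptyset$. For bosons, the proportion of configurations with
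$\mu_j \geq s$ is zero if $s > N$. Otherwise, since $M > N$, it is
\[
    \prod_{l=0}^{s-1} \frac{N-l}{N+M-1-l} \leq \frac NM \, 2^{1-s}.
\]
Hence, $\abs{W} \leq N2^{1-s}d$, and some $s = O(\log(N+1))$ will do.

Let $\abs{Z} \leq 2d/m$ and put $Z' = Z \cup W$, so that $\abs{Z'} \leq 3d/m \leq d/2$. It suffices to
find a component of $\Omega \setminus Z'$ with at least $3d/4$ vertices. If there is none, let $A$ be as
in Lemma \ref{lem:split}. Every edge leaving $A$ ends in a vertex $\mu \in Z'$. As $A \cap W = \emptyset$,
all entries of $\mu$ are at most $s$, so the total weight of the edges at $\mu$ is at most
$\Delta N(s+1)$. Theorem \ref{thm:gap} now yields the contradiction
\[
    \frac{\lambda}{10} < \lambda \Var \mathbf 1_A \leq \frac{\abs{Z'}}{d}\,\Delta N(s+1)
    \leq \frac{\lambda}{10}. \qedhere
\]
\end{proof}

\subsection{Reconstruction from weak beam splitters}

The graph $\Gamma$ has at least $M-1$ edges, but a configuration occupies at most $N$ modes. For this
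reason, $O(N)$ infinitesimal rotations suffice to measure all adjacent entries.

\begin{lemma}\label{lem:derivatives}
There are Hermitian $M \times M$ matrices $\xi_1,\dots,\xi_J$, with $J \leq 4\Delta N$, such that the
following holds for every operator $H$ on $V$. If all commutators $[\dot\pi(\xi_l),H]$ have vanishing
diagonal, then $H_{\mu\nu} = 0$ for all $\Gamma$-adjacent $\mu,\nu$.
\end{lemma}

\begin{proof}
By greedy colouring, the edges of $\Gamma$ split into at most $2\Delta$ matchings. Number the edges of
one matching as $\{i_p,j_p\}$, $p = 1,2,\dots$, and put
\[
    \eta_r = \sum_p p^r E_{i_pj_p}, \qquad r = 0,\dots,N-1.
\]
We include $\eta_r + \eta_r^*$ and $\rmi(\eta_r - \eta_r^*)$ among the $\xi_l$. By linearity, the
hypothesis gives
\[
    \sum_p p^r\, [\dot\pi(E_{i_pj_p}),H]_{\mu\mu} = 0, \qquad r = 0,\dots,N-1, \quad \mu \in \Omega.
\]
The $p$-th term vanishes unless $\mu$ occupies $i_p$ or $j_p$, which happens for at most $N$ values of
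$p$. As Vandermonde matrices are invertible, all terms vanish.

Fix an edge $\{i,j\}$ of the matching and write $\mu^\pm = \mu \pm (\delta_i - \delta_j)$. Put
$c(\mu) = H_{\mu\mu^+}\,\dot\pi(E_{ij})_{\mu^+\mu}$ if $\mu,\mu^+ \in \Omega$, and $c(\mu) = 0$
otherwise. The equation $[\dot\pi(E_{ij}),H]_{\mu\mu} = 0$ reads $c(\mu^-) = c(\mu)$. By induction on
$\mu_i$, all $c(\mu)$ vanish, and hence $H_{\mu\mu^+} = 0$. The same argument with $\eta_r^*$ gives
$H_{\mu^+\mu} = 0$.
\end{proof}

\begin{theorem}\label{thm:particles}
Consider fermions with $N \leq M/2$, or bosons with $M > N$, and let $R \geq CN^4\log^2(N+1)$. For almost
every $(U_1,\dots,U_R) \in \Un(M)^R$, the following are equivalent for $x,y \in V$:
\begin{enumerate}
    \item $x = \rme^{\rmi\alpha}y$, for some $\alpha \in \bbR$.
    \item $\lvert x^{U_r}\rvert = \lvert y^{U_r}\rvert$, for $r = 1,\dots,R$.
\end{enumerate}
Moreover, for a non-empty open set of tuples, every pure state is the only density matrix with its
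outcome probabilities.
\end{theorem}

\begin{proof}
Take $m$ from Lemma \ref{lem:robust_particles}, a tuple $U_1,\dots,U_k$ from Theorem
\ref{thm:propagation} and $\xi_1,\dots,\xi_J$ from Lemma \ref{lem:derivatives}. For $t > 0$, consider the
settings
\begin{equation}\label{eq:settings}
    U_a \quad\text{and}\quad \rme^{\rmi t\xi_l}U_a, \qquad a = 1,\dots,k, \quad l = 1,\dots,J.
\end{equation}
Their number is $(2m+8)B(J+1) = O(N^4\log^2(N+1))$. We claim that, for small $t$, they do not all miss
the same non-zero element of $\mathcal C$.

Otherwise, there are $t \to 0$ and $H_t \in \mathcal C$ of norm one which are missed by all settings in
\eqref{eq:settings}. Along a subsequence, $H_t$ converges to some $H \in \mathcal C \setminus \{0\}$. The
diagonals of $H_t^{U_a}$ and of
\[
    \frac1t \Bigl( \rme^{\rmi t\dot\pi(\xi_l)} H_t^{U_a} \rme^{-\rmi t\dot\pi(\xi_l)} - H_t^{U_a} \Bigr)
\]
vanish. In the limit, so do those of $H^{U_a}$ and $[\dot\pi(\xi_l),H^{U_a}]$. Lemma
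\ref{lem:derivatives} and Theorem \ref{thm:propagation} give $H = 0$, a contradiction.

The claim persists when settings are added. By compactness of the unit sphere of $\mathcal C$, it also
persists when they are perturbed. Applying it to $xx^* - \rho$ proves the last assertion. Finally, item~2
says that all $U_r$ miss $xx^* - yy^*$, which has rank at most two. So Lemma \ref{lem:generic} shows that
item~2 implies item~1 for almost every tuple. The converse is clear.
\end{proof}

\section{Few modes}
\label{sec:modes}

In this section, the particles are bosons with $M \leq N$. Moving one particle at a time would now lead
to bounds that grow with $N$. We therefore measure along entire lines.

\subsection{Measuring along a line}

An $(i,j)$-line spans a copy of $\Sym^t\bbC^2$, for some $t \leq N$. The following lemma treats these
spaces. Its last step, the sparsity of the outermost diagonal of a matrix of low rank, is taken from
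Forbes and Shpilka \cite{FS}.

\begin{lemma}\label{lem:two_modes}
There are $u_1,\dots,u_4 \in \Un(2)$ such that, for every $t \leq N$, no non-zero operator of rank at
most two on $\Sym^t\bbC^2$ is missed by all four.
\end{lemma}

\begin{proof}
Fix $t$ and let $\pi$ be the representation on $\Sym^t\bbC^2$. Call a quadruple of complex $2 \times 2$
matrices $\xi_1,\dots,\xi_4$ \emph{bad} if some $H \neq 0$ of rank at most two satisfies
\[
    \tr\bigl(H\dot\pi(\xi_b)^l\bigr) = 0, \qquad b = 1,\dots,4, \quad l \geq 0.
\]
The bad quadruples form a Zariski closed set. If this set is proper for every $t \leq N$, there is a
quadruple of Hermitian matrices which is not bad for any such $t$. Unitaries $u_b$ for which
$u_b\xi_bu_b^{-1}$ is diagonal then have the required property.

Suppose, therefore, that all quadruples are bad. In particular, this applies to
\[
    E_{12}, \qquad \rme^{sE_{21}}E_{12}\,\rme^{-sE_{21}}, \qquad
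    E_{21}, \qquad \rme^{sE_{12}}E_{21}\,\rme^{-sE_{12}}.
\]
Write $E = \dot\pi(E_{12})$ and $F = \dot\pi(E_{21})$. Normalising $H$, taking difference quotients and
letting $s \to 0$ along a subsequence, we obtain an $H \neq 0$ of rank at most two with
\[
    \tr(HE^l) = \tr(H[F,E^l]) = \tr(HF^l) = \tr(H[E,F^l]) = 0, \qquad l \geq 0.
\]
Index the basis by $j = \mu_1 \in \{0,\dots,t\}$. Then, $h = [E,F]$ is diagonal with entries $2j-t$, and
$E^l$ maps $e_j$ to $w_je_{j+l}$, where $w_j \neq 0$ for $j \leq t-l$. Since
$[F,E^{l+1}] = -(l+1)E^l(h+l)$, we find that
\begin{equation}\label{eq:moments}
    \sum_{j=0}^{t-l} H_{j,j+l}\,w_j = \sum_{j=0}^{t-l} H_{j,j+l}\,w_j\,(2j-t) = 0, \qquad l = 0,\dots,t.
\end{equation}
The conditions on $H$ are symmetric in the two modes. After exchanging them if necessary, $H$ has a
non-zero entry $H_{j,j+l}$ with $l \geq 0$. Take $l$ maximal. The matrix $(H_{j,j'+l})_{0 \leq j,j' \leq t-l}$
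is triangular and has rank at most two, so at most two of the entries $H_{j,j+l}$ are non-zero. By
\eqref{eq:moments}, they all vanish, which is a contradiction.
\end{proof}

\subsection{Reconstruction from lines involving the first mode}

We now call two distinct configurations adjacent if they lie on a common $(1,j)$-line, for some
$j \in \{2,\dots,M\}$.

\begin{lemma}\label{lem:robust_modes}
This graph is $280M$-robust.
\end{lemma}

\begin{proof}
Let $\epsilon = 1/(140M)$. Suppose that deleting a set $Z$ with $\abs{Z} \leq \epsilon d$ leaves no
component with at least $3d/4$ vertices. Take $A$ from Lemma \ref{lem:split} and put $f = \mathbf 1_A$.
On each $(1,j)$-line, the points outside $Z$ are mutually adjacent. Outside $Z$, the function $f$ thus
agrees with a $\{0,1\}$-valued function that is constant on $(1,j)$-lines. Consequently,
\[
    \norm{f - Q_{1j}f} \leq \sqrt\epsilon, \qquad j = 2,\dots,M.
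\]
For $1 < i < j$, let $\tau$ be the isometry that exchanges the modes $1$ and $i$. We have
$\tau Q_{1i} = Q_{1i}$, whence $\norm{\tau f - f} \leq 2\sqrt\epsilon$. As $Q_{ij} = \tau Q_{1j}\tau$,
\[
    \norm{f - Q_{ij}f} = \norm{(1-Q_{1j})\tau f} \leq \norm{\tau f - f} + \norm{f - Q_{1j}f}
    \leq 3\sqrt\epsilon.
\]
Lemma \ref{lem:lines} gives $\Var f \leq \frac{3}{M+1}\binom M2\, 9\epsilon \leq 14M\epsilon = 1/10$,
contrary to the choice of $A$.
\end{proof}

\begin{theorem}\label{thm:modes}
Consider bosons with $M \leq N$ and let $R \geq CM^4\log M$. For almost every
$(U_1,\dots,U_R) \in \Un(M)^R$, the following are equivalent for $x,y \in V$:
\begin{enumerate}
    \item $x = \rme^{\rmi\alpha}y$, for some $\alpha \in \bbR$.
    \item $\lvert x^{U_r}\rvert = \lvert y^{U_r}\rvert$, for $r = 1,\dots,R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $U_1,\dots,U_k$ from Theorem \ref{thm:propagation}, with $m = 280M$. Let $u_b^{(j)} \in \Un(M)$ act
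on the modes $1$ and $j$ as the matrix $u_b$ of Lemma \ref{lem:two_modes}, and as the identity on all
other modes. Consider the settings
\[
    u_b^{(j)}U_a, \qquad a = 1,\dots,k, \quad b = 1,\dots,4, \quad j = 2,\dots,M.
\]
Their number is $4(M-1)(560M+8)B = O(M^4\log M)$.

Suppose that they all miss an operator $H$ of rank at most two. The span of a $(1,j)$-line is invariant
under $\pi(u_b^{(j)})$, and the compression of $H^{U_a}$ to this span has rank at most two. By Lemma
\ref{lem:two_modes}, the compression is zero. Hence, $(H^{U_a})_{\mu\nu} = 0$ whenever $\mu,\nu$ are equal
or adjacent, and Theorem \ref{thm:propagation} yields $H = 0$. We conclude by adding arbitrary settings
and applying Lemma \ref{lem:generic} to $xx^* - yy^*$, as before.
\end{proof}

\begin{remark}\label{rem:final}
We add three comments.
\begin{enumerate}
    \item The averaging step in Lemma \ref{lem:uncertainty} already gives a trivial intersection after
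    $m(\lfloor \log d \rfloor + 1)$ subspaces. Thus, $B$ may be replaced by $\lfloor \log d \rfloor + 1$
    throughout. For fermions, this shows that $O(N^2\log d)$ settings suffice.
    \item Theorem \ref{thm:modes} compares pure states with pure states only. We do not know whether a
    number of settings independent of $N$ can also exclude all mixed states.
    \item Our results concern uniqueness from exact probabilities. They give no bound on the number of
    copies of the state that a reconstruction requires.
\end{enumerate}
\end{remark}

\section{Examples}
\label{sec:examples}

Consider first a fixed number of photons in many modes. By \eqref{eq:mixed}, mixed states of two photons
require at least $\binom{M+2}{2} - 1$ settings, and mixed states of $N$ photons require a number of
order at least $M^N$. By Theorem \ref{thm:particles}, a number of settings that does not depend on $M$
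determines every pure state among all states. This extends the constant bound for a single particle
\cite{Jaming,MV} to any fixed number of particles.

\medskip\noindent
Consider next many photons in a fixed number of modes. For three modes, \eqref{eq:mixed} equals
$(N+1)^2$, whereas Theorem \ref{thm:modes} requires only an absolute constant. A countable union of null
sets is a null set, so almost every choice of that many interferometers works for all photon numbers at
once. The same holds for every fixed $M$.

\medskip\noindent
Finally, consider $N$ fermions in $M = 2N$ modes. Mixed states require more than $\binom{2N}{N}$
settings. By Example \ref{ex:lower} and Remark \ref{rem:final}, the number needed for pure states lies
between $N+1$ and $O(N^3)$. It would be interesting to know whether $R(M,N)$ is always of order
$\kappa$.

\appendix

\section{The Poincar\'e inequality along lines}
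\label{app:lines}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
We use induction on $M$, for all $N \geq 0$ at once. For $M = 2$, both sides are equal, and the case
$N = 0$ is trivial. Let $M \geq 3$ and $N \geq 1$, and let $f$ have mean zero. Denote by $P_k$ the
conditional expectation given $\mu_k$.

All coordinates $\mu_k$ have the same law on $\{0,\dots,N\}$. On the corresponding $L^2$-space, consider
the self-adjoint operator $Th(s) = \mathbb E[h(\mu_2) \mid \mu_1 = s]$. Given $\mu_1 = s$, the other
coordinates form a uniform configuration of $N-s$ bosons in $M-1$ modes. Comparing coefficients in
$z^l(1-z)^{-l-1}(1-z)^{-(M-2)}$ gives
\[
    \mathbb E\left[\binom{\mu_2}{l} \,\middle|\, \mu_1 = s\right]
    = \frac{\binom{N-s+M-2}{l+M-2}}{\binom{N-s+M-2}{M-2}}
    = \frac{\binom{N-s}{l}}{\binom{M-2+l}{l}}.
\]
So $T$ is triangular on polynomials. Its eigenvalues on functions of mean zero are
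$\gamma_l = (-1)^l/\binom{M-2+l}{l}$, for $l = 1,\dots,N$, and they satisfy
\[
    -\frac{1}{M-1} \leq \gamma_l \leq \frac{2}{M(M-1)}.
\]
The $M \times M$ matrix with diagonal entries $1$ and off-diagonal entries $\gamma_l$ has the eigenvalues
$1-\gamma_l$ and $1+(M-1)\gamma_l$, both of which are at most $1+2/M$. Expanding functions
$h_1,\dots,h_M$ of mean zero in eigenfunctions of $T$, we obtain
\[
    \Bigl\lVert \sum_k h_k(\mu_k) \Bigr\rVert^2 \leq \Bigl(1+\frac2M\Bigr) \sum_k \norm{h_k}^2.
\]
By duality, $\sum_k \norm{P_kf}^2 \leq (1+2/M)\norm{f}^2$, and therefore
\[
    \frac{(M+1)(M-2)}{M} \norm{f}^2 \leq \sum_k \norm{f - P_kf}^2.
\]
Conditionally on $\mu_k$, the induction hypothesis gives
\[
    \norm{f - P_kf}^2 \leq \frac3M \sum_{\substack{i<j \\ i,j \neq k}} \norm{f - Q_{ij}f}^2.
\]
When we sum over $k$, each pair $i<j$ occurs $M-2$ times. The assertion follows.
\end{proof}

\begin{thebibliography}{99}

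\bibitem{AW21} R.~Alaifari and M.~Wellershoff. Uniqueness of STFT phase retrieval for bandlimited
functions. \emph{Appl. Comput. Harmon. Anal.} 50 (2021), 34--48.

\bibitem{ABFM} B.~Alexeev, A.~S.~Bandeira, M.~Fickus and D.~G.~Mixon. Phase retrieval with polarization.
\emph{SIAM J. Imaging Sci.} 7 (2014), 35--66.

\bibitem{AW99} J.-P.~Amiet and S.~Weigert. Reconstructing a pure state of a spin $s$ through three
Stern--Gerlach measurements. \emph{J. Phys. A} 32 (1999), 2777--2784.

\bibitem{BKK} L.~Banchi, W.~S.~Kolthammer and M.~S.~Kim. Multiphoton tomography with linear optics and
photon counting. \emph{Phys. Rev. Lett.} 121 (2018), 250402.

\bibitem{Borel} A.~Borel. \emph{Linear Algebraic Groups}. Second edition, Springer, 1991.

\bibitem{CLR} P.~Caputo, T.~M.~Liggett and T.~Richthammer. Proof of Aldous' spectral gap conjecture.
\emph{J. Amer. Math. Soc.} 23 (2010), 831--851.

\bibitem{CCL} E.~A.~Carlen, M.~C.~Carvalho and M.~Loss. Determination of the spectral gap for Kac's master
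equation and related stochastic evolution. \emph{Acta Math.} 191 (2003), 1--54.

\bibitem{CHST} C.~Carmeli, T.~Heinosaari, J.~Schultz and A.~Toigo. How many orthonormal bases are needed
to distinguish all pure quantum states? \emph{Eur. Phys. J. D} 69 (2015), 179.

\bibitem{CEHV} A.~Conca, D.~Edidin, M.~Hering and C.~Vinzant. An algebraic characterization of injectivity
in phase retrieval. \emph{Appl. Comput. Harmon. Anal.} 38 (2015), 346--356.

\bibitem{FS} M.~A.~Forbes and A.~Shpilka. On identity testing of tensors, low-rank recovery and compressed
sensing. \emph{Proc. 44th ACM Symposium on Theory of Computing} (2012), 163--172.

\bibitem{GF} G.~Giroux and R.~Ferland. Global spectral gap for Dirichlet--Kac random motions.
\emph{J. Stat. Phys.} 132 (2008), 561--567.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

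\bibitem{Jaming} Ph.~Jaming. Uniqueness results in an extension of Pauli's phase retrieval problem.
\emph{Appl. Comput. Harmon. Anal.} 37 (2014), 413--441.

\bibitem{KS} S.~Kim and F.~Sau. Spectral gap of the symmetric inclusion process.
\emph{Ann. Appl. Probab.} 34 (2024), 4899--4920.

\bibitem{LOPT} L.~Liehr, D.~Omer, B.~Pineau and M.~A.~Taylor. Informational completeness for pure quantum
states: minimality and stability. arXiv:2612.01251 (2026).

\bibitem{MV} D.~Mondragon and V.~Voroninski. Determination of all pure quantum states from a minimal
number of observables. arXiv:1306.1214 (2013).

\bibitem{Pauli} W.~Pauli. Die allgemeinen Prinzipien der Wellenmechanik. \emph{Handbuch der Physik},
vol.~24, Springer, 1933.

\end{thebibliography}

\end{document}
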